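\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\Rp}{\mathcal R_p}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\X}{X_\gamma}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\tp}{\mathbf t}
\newcommand{\xp}{\mathbf p}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}

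\title[A short existence proof for gradient flows of currents]{A short existence proof for rate-dependent\\ gradient flows of integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To describe the rate-dependent motion of dislocations, \v{C}e\v{s}\'ik, Kampschulte, and Rindler introduced space-time varicurrents and showed that the associated gradient flow has a global solution, in the sense of an energy-dissipation inequality, from every admissible initial current. This note gives a short, self-contained proof of their theorem. Once the slope is replaced by a continuous function lying strictly below it, the inequality can be met at some small time by the very definition of the slope. Compactness and concatenation then carry it to any prescribed time, and a monotone limit recovers the relaxed slope. No minimization problem has to be solved.
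\end{abstract}

\maketitle

\section{Introduction}

A dislocation line moving through a crystal sweeps out a surface in space-time, which the works \cite{HR,Rindler} model by an integral current. If the cost of motion is superlinear in the velocity, fine oscillations of this surface can lower the cost, and lower semicontinuity is lost. Recently, \v{C}e\v{s}\'ik, Kampschulte, and Rindler \cite{CKR} restored it by passing to \emph{space-time varicurrents}, that is, measures on positions and orientations whose barycenter is an integral current. Their main result \cite[Theorem~3.32]{CKR} provides, for every integral cycle $T_0$ of mass at most $\gamma$, a varicurrent $\mu$ with states $T_\mu(t)$ starting at $T_0$ that satisfies the \emph{Energy-Dissipation Inequality}
\begin{equation}\label{eq:EDI}\tag{EDI}
\W(T_\mu(t))+\int_0^t\Rp(\mu(s))\dd s+\int_0^t\Pm(T_\mu(s))\dd s\leq\W(T_0)
\qquad\text{for all }t\geq0.
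\end{equation}
Here $\W$ is the energy, $\Rp$ is the dissipation potential, and $\Pm$ is the lower semicontinuous envelope of a slope $\Pp$, the best rate at which a trajectory can release energy in excess of its cost.

The proof in \cite{CKR} rests on the Weighted Energy-Dissipation (WED) principle \cite{MS,RSSS}. It involves a value function with its dynamic programming principle, an upper-gradient estimate based on time changes and time reversal of varicurrents, a Moreau--Yosida regularization, and the $\Gamma$-convergence of discrete WED functionals. The classical alternative is De Giorgi's minimizing movement scheme \cite[Chapter~3]{AGS}, which reaches the slope by differentiating the Moreau--Yosida regularization in the step size and estimating the slope at variational interpolants. Among recent approaches in other settings, Pinzi, Riva, and Savar\'e \cite{PRS} treat doubly nonlinear equations in Banach spaces by convexification and duality, while Gobbino and Quattrocchi \cite{GQ} deduce convergence of the WED scheme in metric spaces from the existence of curves of maximal slope.

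The present note obtains \eqref{eq:EDI} directly from the definition of $\Pp$. Let $g<\Pp$ be continuous. The definition says that from every state some trajectory satisfies the inequality, with $g$ in place of $\Pm$, at arbitrarily small times. The set of times at which this inequality can be achieved is closed by compactness, and by concatenation each of its points is approached from the right by further such times. Hence it contains all times. It only remains to let $g$ increase to $\Pm$.

This kind of continuation argument comes from viability theory. It goes back to Nagumo \cite{Nagumo} and is used to construct trajectories of differential inclusions along which a Lyapunov function decreases at a given rate, see Aubin and Cellina \cite[Chapters~4 and~6]{AC}. In metric spaces, related constructions by successive descent steps are due to Marino, Saccon, and Tosques \cite{MST} and to Drusvyatskiy, Ioffe, and Lewis \cite{DIL}. The latter use Ekeland's principle to turn a lower bound for the slope into a definite decrease of the energy, a role played here by Lemma~\ref{lem:descent}. Our observation is that the viability argument, applied to the classical Lipschitz minorants of the slope, suffices for the theorem of \cite{CKR}.

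The proof has two parts:
\begin{itemize}
\item \textbf{Concatenation and compactness.}
After recalling the definitions in Section~\ref{sec:varicurrents}, we show in Section~\ref{sec:trajectories} that admissible trajectories can be joined and that bounded cost implies compactness. These facts are contained in \cite{CKR}. We prove them afresh from an integral formula for the states, which makes H\"older estimates and the Arzel\`a--Ascoli theorem unnecessary.

\item \textbf{Existence by continuation.}
Section~\ref{sec:existence} carries out the argument described above and ends with the existence result, Theorem~\ref{thm:main}. It takes the place of \cite[Sections~3.4--3.9]{CKR}.
\end{itemize}
The setting and the solution concept are those of \cite{CKR}, but none of its results are used. Beyond basic measure theory, we rely only on the textbook facts stated in Section~\ref{sec:prelim}.

\section{Space-time varicurrents}\label{sec:varicurrents}

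\subsection{Notation and preliminaries}\label{sec:prelim}

We fix a bounded Lipschitz domain $\Omega\subset\R^d$, an integer $0\leq k\leq d$, an exponent $1<p<\infty$, and a mass bound $\gamma>0$. On $\R^{1+d}$ we write $\tp(t,x)=t$ and $\xp(t,x)=x$, and $e_0$ is the unit vector in the time direction. The map $\xp$ also acts on multivectors. A set of times is identified with its preimage under $\tp$ when it appears in a restriction or as a domain of integration. Measures are pushed forward by $(\cdot)_\#$ and currents by $(\cdot)_*$, and $\M$ is the mass of either.

\subsubsection*{Measures}
Positive Radon measures on a locally compact separable metric space converge weakly$^*$ if their integrals against all continuous compactly supported functions converge. A sequence that is bounded on every compact set has a weakly$^*$ convergent subsequence. If $\mu_n\wsto\mu$, the Portmanteau theorem \cite[Proposition~1.62]{AFP} gives
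\[
\int f\dd\mu\leq\liminf_{n\to\infty}\int f\dd\mu_n,\qquad
\limsup_{n\to\infty}\mu_n(K)\leq\mu(K),\qquad
\int\phi\dd\mu_n\to\int\phi\dd\mu
\]
for every lower semicontinuous $f$ with values in $[0,\infty]$, every compact $K$, and every bounded, compactly supported Borel function $\phi$ that is continuous at $\mu$-a.e.\ point.

\subsubsection*{Integral currents}
We write $\mathrm I_k(\overline\Omega)$ for the integral $k$-currents in $\R^d$ with support in $\overline\Omega$, and $\mathrm I^{\mathrm{loc}}_{1+k}$ for the locally integral $(1+k)$-currents in $\R^{1+d}$ with support in $[0,\infty)\times\overline\Omega$. By convention, $0$-currents have zero boundary.

By the Federer--Fleming theorem \cite[Theorem~27.3]{Simon}, a sequence of locally integral currents whose masses and boundary masses are locally uniformly bounded has a subsequence converging weakly$^*$ to a locally integral current. If moreover the supports lie in a fixed compact set, weak$^*$ convergence is the same as convergence in the flat norm $\F$, see \cite[Theorem~31.2]{Simon}. Since mass is lower semicontinuous, the \emph{state space}
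\[
\X:=\{T\in\mathrm I_k(\overline\Omega):\partial T=0,\ \M(T)\leq\gamma\}
\]
is therefore a compact metric space under $\F$, in which convergence means weak$^*$ convergence.

\subsubsection*{Slicing}
Let $S=\vec S\,\|S\|\in\mathrm I^{\mathrm{loc}}_{1+k}$. For a.e.\ $t>0$ the \emph{slice} $S(t)$ is an integer rectifiable $k$-current supported in $\overline\Omega$, and it satisfies
\begin{equation}\label{eq:slice}
\delta_t\times S(t)=\partial\bigl(S\mres[0,t)\bigr)-(\partial S)\mres[0,t).
\end{equation}
For bounded open intervals $J\subset(0,\infty)$ one has the coarea formula
\begin{equation}\label{eq:coarea}
\int_J\M(S(t))\dd t=\int_J|\vec S\mres\mathrm dt|\dd\|S\|,
\end{equation}
where $\vec S\mres\mathrm dt$ is the contraction of $\vec S$ with $\mathrm dt$. For these facts see \cite[\S28]{Simon}.

\subsection{Varicurrents and the dissipation potential}

Let $\mathcal O$ be the compact set of simple unit $(1+k)$-vectors in $\R^{1+d}$, and put $Z:=[0,\infty)\times\overline\Omega\times\mathcal O$.

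\begin{definition}[Space-time varicurrent]
The \emph{barycenter} of a positive Radon measure $\mu$ on $Z$ is the current $S[\mu]$ in $\R^{1+d}$ given by
\[
\langle S[\mu],\omega\rangle:=\int\langle\eta,\omega(t,x)\rangle\dd\mu(t,x,\eta).
\]
If $S[\mu]\in\mathrm I^{\mathrm{loc}}_{1+k}$, then $\mu$ is called a \emph{varicurrent}.
\end{definition}

For $\eta\in\mathcal O$ set $a(\eta):=|\eta\mres\mathrm dt|\in[0,1]$. If $a(\eta)>0$, there are a unique simple unit spatial $k$-vector $\tau=\tau(\eta)$ and a unique \emph{velocity} $v=v(\eta)\in\R^d$ orthogonal to $\tau$ such that
\[
\eta=a(\eta)\,(e_0+v)\wedge\tau,\qquad a(\eta)=(1+|v|^2)^{-1/2}.
\]
The cost of an orientation is
\[
f_p:=\frac{|v|^p}{p}\,a=\frac{(1-a^2)^{p/2}}{p\,a^{p-1}}\quad\text{on }\{a>0\},
\qquad f_p:=\infty\quad\text{on }\{a=0\}.
\]
As $p>1$, the function $f_p\colon\mathcal O\to[0,\infty]$ is continuous. Young's inequality gives $\sqrt{1+|v|^2}\leq1+|v|\leq2+|v|^p/p$, and hence
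\begin{equation}\label{eq:young}
1\leq2a+f_p\qquad\text{on }\mathcal O.
\end{equation}

\begin{definition}[Slices and dissipation potential]
Suppose that a varicurrent $\mu$ satisfies
\begin{equation}\label{eq:NC}
a>0\quad\mu\text{-a.e.}\qquad\text{and}\qquad\tp_\#\mu\ll\Leb.
\end{equation}
(The first condition is called (V-NC) in \cite{CKR}.) The \emph{velocity-attached slices} $\mu(t)$ are defined for a.e.\ $t$ by the disintegration $(\tp,\xp,\tau,v)_\#(a\mu)=\mathrm dt\otimes\mu(t)$, and the \emph{dissipation potential} is
\[
\Rp(\mu(t)):=\frac1p\int|v|^p\dd\mu(t)(x,\tau,v).
\]
\end{definition}

These slices will enter only through two identities, which are instances of their definition:
\begin{equation}\label{eq:identities}
\tp_\#(a\mu)=\M(\mu(t))\dd t,\qquad
D_\mu(t):=\int_{[0,t)}f_p\dd\mu=\int_0^t\Rp(\mu(s))\dd s.
\end{equation}
Note that $\tp_\#(a\mu)$ and $D_\mu(t)\in[0,\infty]$ make sense for every positive Radon measure on $Z$.

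\section{Admissible trajectories}\label{sec:trajectories}

\subsection{The states of a trajectory}

\begin{definition}[Admissible trajectories]\label{def:Y}
The class $\Y$ consists of the varicurrents $\mu$ that satisfy \eqref{eq:NC} and
\[
(\partial S[\mu])\mres(0,\infty)=0,\qquad
\M(\mu(t))\leq\gamma\ \text{ for a.e.\ }t,\qquad
D_\mu(t)<\infty\ \text{ for all }t.
\]
\end{definition}

The state of a trajectory at time $t$ is its initial state plus the boundary of the surface swept out so far. We use this as a definition.

\begin{lemma}[States at all times]\label{lem:states}
Let $\mu\in\Y$. Then $\partial S[\mu]=-\delta_0\times T_0$ for a unique $T_0\in\X$, and the formula
\begin{equation}\label{eq:state}
\langle T_\mu(t),\omega\rangle:=\langle T_0,\omega\rangle+\int_{[0,t)}\langle\xp\eta,\mathrm d\omega(x)\rangle\dd\mu(s,x,\eta),
\qquad\omega\in\mathcal D^k(\R^d),
\end{equation}
defines a continuous curve $T_\mu\colon[0,\infty)\to\X$ with $T_\mu(t)=S[\mu](t)$ for a.e.\ $t$. Moreover,
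\begin{equation}\label{eq:cylinder}
\partial\bigl(S[\mu]\mres[0,t)\bigr)=\delta_t\times T_\mu(t)-\delta_0\times T_0\qquad\text{for all }t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $S=S[\mu]$. The integral cycle $\partial S$ is supported in $\{0\}\times\overline\Omega$, so it equals $-\delta_0\times T_0$ for a unique cycle $T_0\in\mathrm I_k(\overline\Omega)$. Formula \eqref{eq:state} says that $T_\mu(t)=T_0+\partial\,\xp_*(S\mres[0,t))$, which is again a cycle. Since $\tp_\#\mu$ has no atoms, $S\mres[0,t)$ and $T_\mu(t)$ are weakly$^*$ continuous in $t$.

For a.e.\ $t$, applying $\xp_*$ to \eqref{eq:slice} gives $S(t)=T_\mu(t)$, and then \eqref{eq:slice} becomes \eqref{eq:cylinder}. The vector measure $(\vec S\mres\mathrm dt)\|S\|$ is the projection of $(\eta\mres\mathrm dt)\mu$ to space-time, so \eqref{eq:coarea} and \eqref{eq:identities} yield
\[
\int_J\M(S(t))\dd t\leq\int_Ja\dd\mu\leq\gamma|J|
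\]
for all bounded open intervals $J\subset(0,\infty)$. Thus $T_\mu(t)\in\X$ for a.e.\ $t$. By weak$^*$ continuity and the compactness of $\X$, both this inclusion and \eqref{eq:cylinder} extend to all $t\geq0$.
\end{proof}

Hence $T_\mu$ is the unique continuous representative of the slices of $S[\mu]$, which \cite{CKR} denotes again by $S[\mu](\cdot)$. For $T_0\in\X$ we set
\[
\Y(T_0):=\{\mu\in\Y:T_\mu(0)=T_0\}.
\]
The following description of this class avoids slices altogether.

\begin{lemma}[Criterion for admissibility]\label{lem:criterion}
Let $T_0\in\X$. A positive Radon measure $\mu$ on $Z$ belongs to $\Y(T_0)$ if and only if
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} $S[\mu]\in\mathrm I^{\mathrm{loc}}_{1+k}$ and $\partial S[\mu]=-\delta_0\times T_0$;
\item\label{Y2} $\tp_\#(a\mu)\leq\gamma\Leb$;
\item\label{Y3} $D_\mu(t)<\infty$ for all $t\geq0$.
\end{enumerate}
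\end{lemma}

\begin{proof}
Condition \ref{Y3} forces $a>0$ $\mu$-a.e., and then \ref{Y2} implies $\tp_\#\mu\ll\Leb$. So \eqref{eq:NC} holds under either description, and the equivalence follows from \eqref{eq:identities} and Lemma~\ref{lem:states}.
\end{proof}

\subsection{Concatenation and compactness}

A trajectory can stay at rest, and it can be continued at any time by any trajectory issuing from its present state.

\begin{lemma}[Rest and concatenation]\label{lem:concat}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $T\in\X$ there is a \emph{resting trajectory} $\mu\in\Y(T)$, with $T_\mu\equiv T$ and $D_\mu\equiv0$.
\item Let $\mu\in\Y(T_0)$, $r\geq0$, and $\nu\in\Y(T_\mu(r))$. There is a trajectory $\lambda=\mu\oplus_r\nu\in\Y(T_0)$ with $T_\lambda=T_\mu$ and $D_\lambda=D_\mu$ on $[0,r]$, and
\[
T_\lambda(r+s)=T_\nu(s),\qquad D_\lambda(r+s)=D_\mu(r)+D_\nu(s)\qquad\text{for all }s\geq0.
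\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\mu:=\mathrm dt\otimes\|T\|(\mathrm dx)\otimes\delta_{e_0\wedge\vec T(x)}$. Its barycenter $\llbracket(0,\infty)\rrbracket\times T$ has boundary $-\delta_0\times T$, and $\mu$-a.e.\ we have $a=1$, $f_p=0$, and $\xp\eta=0$. The claim follows from Lemma~\ref{lem:criterion} and \eqref{eq:state}.

(ii) Let $\nu^r$ be the translate of $\nu$ by $r$ in time, and put $\lambda:=\mu\mres[0,r)+\nu^r$. The current $S[\lambda]=S[\mu]\mres[0,r)+S[\nu^r]$ is locally integer rectifiable, and by \eqref{eq:cylinder},
\[
\partial S[\lambda]=\bigl(\delta_r\times T_\mu(r)-\delta_0\times T_0\bigr)-\delta_r\times T_\mu(r)=-\delta_0\times T_0.
\]
This is \ref{Y1}. Conditions \ref{Y2} and \ref{Y3} are inherited from the two pieces, which occupy disjoint time intervals. Splitting the integrals that define $T_\lambda$ and $D_\lambda$ at time $r$ gives the formulas.
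\end{proof}

We state compactness with varying evaluation times, since this is the form in which it will be applied.

\begin{proposition}[Compactness]\label{prop:compact}
Let $(\mu_n)\subset\Y(T_0)$ satisfy $\sup_nD_{\mu_n}(t)<\infty$ for every $t\geq0$. Then there are $\mu\in\Y(T_0)$ and a subsequence, not relabeled, such that whenever $t_n\to t$ in $[0,\infty)$,
\[
T_{\mu_n}(t_n)\to T_\mu(t)\quad\text{in }\X,\qquad D_\mu(t)\leq\liminf_{n\to\infty}D_{\mu_n}(t_n).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:young} and \ref{Y2} we have $\M(\mu_n\mres[0,t))\leq2\gamma t+D_{\mu_n}(t)$, so a subsequence converges weakly$^*$ to a Radon measure $\mu$ on $Z$. The currents $S[\mu_n]$ converge to $S[\mu]$, have locally uniformly bounded mass, and share the boundary $-\delta_0\times T_0$. Thus $\mu$ satisfies \ref{Y1} by the Federer--Fleming theorem. Condition \ref{Y2} passes to the limit because $a$ is continuous.

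Let $t_n\to t$. For $s<t$ the function $f_p\mathbf 1_{[0,s)}$ is lower semicontinuous on $Z$, whence
\[
D_\mu(s)\leq\liminf_{n\to\infty}D_{\mu_n}(s)\leq\liminf_{n\to\infty}D_{\mu_n}(t_n).
\]
Letting $s\uparrow t$ gives the asserted inequality, which is trivial for $t=0$. In particular \ref{Y3} holds, so $\mu\in\Y(T_0)$ and $\tp_\#\mu$ has no atoms.

Finally, fix $\omega$ and let $\phi$ be the bounded continuous integrand in \eqref{eq:state}. By the Portmanteau theorem, $\int_{[0,t)}\phi\dd\mu_n\to\int_{[0,t)}\phi\dd\mu$, and for every $\rho>0$,
\[
\limsup_{n\to\infty}\biggl|\int_{[0,t_n)}\phi\dd\mu_n-\int_{[0,t)}\phi\dd\mu_n\biggr|
\leq\|\phi\|_\infty\,(\tp_\#\mu)([t-\rho,t+\rho]).
\]
The right-hand side vanishes as $\rho\to0$. Therefore $T_{\mu_n}(t_n)\wsto T_\mu(t)$.
\end{proof}

\section{Existence by continuation}\label{sec:existence}

\subsection{The energy and the solution concept}

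Our only assumption on the energy is that
\begin{equation}\label{eq:W}\tag{W}
\W\colon\X\to[0,\infty)\quad\text{is lower semicontinuous.}
\end{equation}

\begin{remark}[Comparison of the assumptions]\label{rem:assumptions}
Assumptions (E1)--(E4) of \cite{CKR} ask that $\W$ be nonnegative, weakly$^*$ lower semicontinuous, coercive, and bounded on sets of cycles of bounded mass. They imply \eqref{eq:W}. The definition of $\Y$ in \cite{CKR} also lists the local integrability of $t\mapsto\W(S[\mu](t))$. Under (E1)--(E4) this is automatic by Lemma~\ref{lem:states}, as $\W$ is then Borel and bounded on $\X$. So in that case the class $\Y$, and with it all of the notions below, are exactly those of \cite{CKR}.
\end{remark}

\begin{definition}[Dual dissipation slopes]
For $T\in\X$ let
\begin{align*}
\Pp(T)&:=\sup_{\nu\in\Y(T)}\limsup_{\delta\downarrow0}\frac{\W(T)-\W(T_\nu(\delta))-D_\nu(\delta)}{\delta},\\
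\Pm(T)&:=\inf\Bigl\{\liminf_{n\to\infty}\Pp(T_n):T_n\to T\text{ in }\X\Bigr\}.
\end{align*}
\end{definition}

The resting trajectories show that both slopes take values in $[0,\infty]$.

\begin{definition}[EDI solution]
A trajectory $\mu\in\Y(T_0)$ is an \emph{EDI solution} if $t\mapsto\Pm(T_\mu(t))$ is locally integrable on $[0,\infty)$ and \eqref{eq:EDI} holds.
\end{definition}

\subsection{Descent below the slope}

For a continuous function $g\colon\X\to[-1,\infty)$, a trajectory $\mu\in\Y$, and $t\geq0$, we consider the defect
\[
\Phi_g(\mu,t):=\W(T_\mu(t))-\W(T_\mu(0))+D_\mu(t)+\int_0^tg(T_\mu(s))\dd s.
\]
It has three properties. First, by Lemma~\ref{lem:concat}, concatenation at time $r$ leaves the defect unchanged on $[0,r]$, and afterwards
\begin{equation}\label{eq:additive}
\Phi_g(\mu\oplus_r\nu,r+s)=\Phi_g(\mu,r)+\Phi_g(\nu,s).
\end{equation}
Second, since $\W\geq0$ and $g\geq-1$,
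\begin{equation}\label{eq:bound}
\Phi_g(\mu,t)\leq0\quad\Longrightarrow\quad D_\mu(t)\leq\W(T_\mu(0))+t.
\end{equation}
Third, along the subsequence of Proposition~\ref{prop:compact},
\begin{equation}\label{eq:lsc}
\Phi_g(\mu,t)\leq\liminf_{n\to\infty}\Phi_g(\mu_n,t_n)\qquad\text{whenever }t_n\to t.
\end{equation}
Indeed, the proposition and \eqref{eq:W} take care of the terms with $D$ and $\W$. The integrals of $g$ converge by dominated convergence, because $g$ is bounded and $T_{\mu_n}(s)\to T_\mu(s)$ for every $s$.

The next lemma is the main step of the proof.

\begin{lemma}[Descent over a prescribed time]\label{lem:descent}
Let $g$ be continuous with $-1\leq g<\Pp$ on $\X$. For every $T\in\X$ and $h>0$ there exists $\mu\in\Y(T)$ with $\Phi_g(\mu,h)\leq0$.
\end{lemma}

\begin{proof}
The set
\[
A:=\{t\in[0,h]:\Phi_g(\mu,t)\leq0\text{ for some }\mu\in\Y(T)\}
\]
contains $0$. To see that it is closed, let $t_n\in A$ converge to $t$, with corresponding trajectories $\mu_n$. By Lemma~\ref{lem:concat} we may let $\mu_n$ rest after time $t_n$. Then \eqref{eq:bound} gives $D_{\mu_n}\leq\W(T)+h$ at all times, and Proposition~\ref{prop:compact} together with \eqref{eq:lsc} shows that $t\in A$.

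Let $r:=\max A$, choose $\mu\in\Y(T)$ with $\Phi_g(\mu,r)\leq0$, and put $T':=T_\mu(r)$. Suppose that $r<h$. As $\Pp(T')>g(T')$, there is $\nu\in\Y(T')$ with
\[
\limsup_{\delta\downarrow0}\frac{\W(T')-\W(T_\nu(\delta))-D_\nu(\delta)}{\delta}
>g(T')=\lim_{\delta\downarrow0}\frac1\delta\int_0^\delta g(T_\nu(s))\dd s,
\]
where the equality holds by the continuity of $g\circ T_\nu$. Hence $\Phi_g(\nu,\delta)<0$ for some $\delta\in(0,h-r)$. By \eqref{eq:additive}, the trajectory $\mu\oplus_r\nu$ shows that $r+\delta\in A$, a contradiction. So $r=h$.
\end{proof}

\subsection{The limit \texorpdfstring{$g\uparrow\Pm$}{of the minorants}}

The functions $g$ are supplied by the usual Lipschitz approximation from below, lowered slightly to make the inequality strict.

\begin{lemma}[Continuous minorants]\label{lem:minorants}
There are continuous functions $g_n\colon\X\to\R$ with $-1\leq g_n<\Pp$ that increase pointwise to $\Pm$.
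\end{lemma}

\begin{proof}
For $n\geq1$ put
\[
g_n(T):=\inf_{T'\in\X}\bigl\{\min\{\Pp(T'),n\}+n\F(T-T')\bigr\}-\frac1n.
\]
These functions are Lipschitz and increase with $n$, and $-1\leq g_n\leq\min\{\Pp,n\}-1/n<\Pp$. Being continuous minorants of $\Pp$, they satisfy $g_n\leq\Pm$. Conversely, suppose that $L:=\sup_ng_n(T)$ is finite, and choose $T_n\in\X$ with
\[
\min\{\Pp(T_n),n\}+n\F(T-T_n)\leq L+\frac2n.
\]
Then $T_n\to T$, and $\Pp(T_n)\leq L+2/n$ as soon as $n>L+2$. Thus $\Pm(T)\leq L$.
\end{proof}

We can now prove the existence result. By Remark~\ref{rem:assumptions}, it contains \cite[Theorem~3.32]{CKR}.

\begin{theorem}[Existence of EDI solutions]\label{thm:main}
Assume \eqref{eq:W}. Then for every $T_0\in\X$ the class $\Y(T_0)$ contains an EDI solution.
\end{theorem}

\begin{proof}
Take $g_n$ from Lemma~\ref{lem:minorants}. For each $n$ we apply Lemma~\ref{lem:descent} with $g=g_n$ and $h=1/n$ a total of $n^2$ times, starting from $T_0$ and then always from the state just reached. Concatenating these steps and using \eqref{eq:additive}, we obtain $\mu_n\in\Y(T_0)$ with
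\[
\Phi_{g_n}(\mu_n,j/n)\leq0\qquad\text{for }j=0,1,\dots,n^2.
\]
By \eqref{eq:bound} we have $D_{\mu_n}(N)\leq\W(T_0)+N$ for every $N\in\N$ and all $n\geq N$. Hence Proposition~\ref{prop:compact} provides a subsequence and a limit $\mu\in\Y(T_0)$.

Fix $t\geq0$ and $m\geq1$, and put $t_n:=\lfloor nt\rfloor/n$. For $n\geq\max\{m,t\}$ we have
\[
\Phi_{g_m}(\mu_n,t_n)\leq\Phi_{g_n}(\mu_n,t_n)\leq0.
\]
So \eqref{eq:lsc} gives $\Phi_{g_m}(\mu,t)\leq0$, which by \eqref{eq:identities} reads
\[
\W(T_\mu(t))+\int_0^t\Rp(\mu(s))\dd s+\int_0^tg_m(T_\mu(s))\dd s\leq\W(T_0).
\]
Since $-1\leq g_m\uparrow\Pm$, the function $\Pm\circ T_\mu$ is Borel, and monotone convergence as $m\to\infty$ yields \eqref{eq:EDI}. All terms there are nonnegative and $\W(T_0)$ is finite, so $\Pm\circ T_\mu$ is integrable.
\end{proof}

\begin{remark}[Relation to the WED scheme]
The proof in \cite{CKR} additionally identifies limits of WED minimizers as EDI solutions. This is not part of the statement of the theorem, and we do not reprove it. Its central estimate \cite[Lemma~3.31]{CKR} is, however, immediate from Theorem~\ref{thm:main}, by the device used for metric gradient flows in \cite{GQ}. Integrating \eqref{eq:EDI} against $\varepsilon^{-1}e^{-t/\varepsilon}\dd t$ gives
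\[
\int_0^\infty\frac{e^{-t/\varepsilon}}{\varepsilon}\bigl(\W(T_\mu(t))+\varepsilon\Rp(\mu(t))\bigr)\dd t
+\int_0^\infty e^{-t/\varepsilon}\,\Pm(T_\mu(t))\dd t\leq\W(T_0).
\]
The first integral is the WED functional of $\mu$, so it is at least the infimum $V_\varepsilon(T_0)$ of that functional over $\Y(T_0)$. The second integral is therefore bounded by $\W(T_0)-V_\varepsilon(T_0)$, which is the estimate in question.
\end{remark}

\end{document}
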